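\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[Sharp shadowing times for the scattering map]
{Shadowing Orbits of the Scattering Map: Sharp Time Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gidea, de la Llave and Seara proved that finite orbits of the scattering map of a
normally hyperbolic invariant manifold are shadowed by true orbits when the inner
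dynamics is recurrent. We determine how long the shadowing takes. Besides the usual
rate condition, we assume only that the inner dynamics preserves a volume, as it does
in the symplectic case.

A tube of $n$ scattering steps and volume $a$ is followed in time
$O(a^{-1}n\log R)$, where $R$ is polynomial in $n$, $1/a$, and the inverses of the
splitting angle and of the margin of the tube. There are symplectic examples that
attain this bound. For a priori unstable Hamiltonian systems we deduce diffusion in the
optimal time $O(|\log\eps|/\eps)$, under the hypotheses of the qualitative theory. The
rotator may even be replaced by a non-integrable system. We also show that a general
scattering orbit may require exponential time, and that an infinite one need not be
shadowed at all.
\end{abstract}

\maketitle

\section{Introduction}

This paper makes quantitative the mechanism of diffusion introduced by Gidea, de la
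Llave and Seara \cite{GLS}. The setting is a map $f$ with a normally hyperbolic
invariant manifold $\Lambda$ and a homoclinic channel. Two maps then act on $\Lambda$:
the inner map $g=f_{|\Lambda}$, and the scattering map $\sigma$, which records the
effect of a homoclinic excursion.

By \cite[Theorem 3.1]{GLS}, every finite orbit of $\sigma$ is shadowed by a true
orbit, provided that $g$ preserves an absolutely continuous measure and is
recurrent.\footnote{Statements of \cite{GLS} are numbered as in the preprint version.}
This leads to the shadowing of `scattering paths' in perturbative families
\cite[Theorem 3.6]{GLS} and to Arnold diffusion in a priori unstable systems
\cite[Theorem 4.1]{GLS}. These theorems do not estimate the time. It is observed in
\cite[Remark 5.1]{GLS} that an effective version of the proof would give bounds far
from the optimal ones.

Our results are the following.

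(i) A tube of $n$ scattering steps and volume $a$ is followed by a true orbit in time
$n/a$ times a logarithm (Theorem \ref{thm:tube}). Recurrence is not assumed. If
$\Lambda$ is not compact, the only other possibility is that an inner orbit escapes
within the same time.

(ii) If $\sigma$ is a perturbation of the identity of size $\mu$ and the splitting
angle is $\alpha$, then scattering paths are followed in time
$O(\mu^{-1}\log(1/\mu\alpha))$ (Theorem \ref{thm:path}). For penduli weakly coupled to
a system that need not be integrable, the time is $O(|\log\eps|/\eps)$
(Theorem \ref{thm:ham}). In particular, \cite[Theorem 4.1]{GLS} holds with the optimal
time and no further hypothesis (Corollary \ref{cor:ham}).

(iii) The bound in (i) is sharp. An arbitrary scattering orbit of length $n$ is
shadowed in time exponential in $n$ (Corollary \ref{cor:orbit}). One would like a
polynomial bound for all scattering orbits, and a shadowing theorem for infinite ones.
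Both statements are false (Theorem \ref{thm:sharp}).

In one respect we assume more than \cite[Theorem 3.1]{GLS}: the invariant measure must
have a positive Lipschitz density. This is automatic in the symplectic setting.

We now compare these results with earlier ones. The time $O(|\log\eps|/\eps)$ was
obtained by Berti, Biasco and Bolle \cite{BBB} for a convex rotator away from
resonances, and they proved that it is optimal. Treschev \cite{Tre04,Tre12} and
Davletshin and Treschev \cite{DT} obtained it for generic perturbations, along
arbitrary curves in action space. They assume one hyperbolic degree of freedom and a
non-degenerate frequency map. Correctly aligned windows give time estimates when the
inner map is a nearly integrable twist map \cite{GL,CFG}. All these works rely on the
structure of the inner dynamics.

For a general inner map, the shadowing lemmas of \cite{GLS} and of Gelfreich and Turaev
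\cite{GT} require each waiting time near $\Lambda$ to be large in terms of other
waiting times. Anderson, Delshams, Gidea and Roldan \cite{ADGR} shadow, with no loss of
time, finite orbits of transition maps $g^m\circ\sigma\circ g^{m'}$. There the waiting
times are part of the given pseudo-orbit, whereas here they have to be found and
bounded.

The difficulty is that a chaotic inner map amplifies the error made at each excursion,
so a pseudo-orbit with short waiting times fixed in advance need not be shadowed. We
therefore choose each waiting time after the previous errors have been made, as a
return time of the current point, and we do so for all initial points at once. The main
step is to show that the resulting discontinuous map, from initial to current points,
is injective and loses almost no volume beyond what the scattering maps lose. It is
injective because the waiting times can be read off backwards from the current point.
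Kac's lemma \cite{Kac} then bounds the mean of every waiting time.

The idea of undoing the inner dynamics by recurrence is taken from \cite{GLS}.
Extending an itinerary one excursion at a time is familiar from \cite{Tre04,Tre12}. Our
local estimates are quantitative forms of the inclination lemma; compare
\cite{Sab,GT}.

Section \ref{sec:back} contains background, and Section \ref{sec:main} states the
general results. Section \ref{sec:ham} treats a priori unstable systems. Section
\ref{sec:proofs} proves the upper bounds, and Appendix \ref{app} proves the lower
bounds.

\section{Background}\label{sec:back}

\subsection{Normally hyperbolic invariant manifolds and scattering maps}

Let $f:M\to M$ be a $C^3$ diffeomorphism. Let $\Lambda$ be a compact invariant manifold
without boundary, of dimension $n_c$, with an invariant splitting
$TM_{|\Lambda}=T\Lambda\oplus E^u\oplus E^s$. Write $g=f_{|\Lambda}$. We assume:

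\smallskip
\noindent(H1) \emph{For some Riemannian metric and some $\lambda<1<\eta$,}
\[
\|Df_{|E^s}\|<\lambda,\qquad \|Df^{-1}_{|E^u}\|<\lambda,\qquad
\|Dg^{\pm1}\|<\eta,\qquad \lambda\eta^2<1 .
\]
(H2) \emph{The map $g$ preserves a measure $\vol$ with positive Lipschitz density.}
\smallskip

Condition (H1) is the usual condition that makes the scattering map differentiable. It
is used in \cite{GT}, and it plays the role of the standing assumption $\ell\ge2$ of
\cite{GLS}.

We use the following standard consequences of the invariant manifold and $C^r$ section
theorems \cite{HPS,Fen,Shub}. Fix $\beta\in(0,1)$ with $\lambda\eta^{2+\beta}<1$. Then
$\Lambda$ and $W^{u,s}_{\rm loc}(\Lambda)$ are $C^{2+\beta}$. The bundles $E^{u,s}$ and
the foliations of $W^{u,s}_{\rm loc}(\Lambda)$ by the fibers $W^{u,s}(x)$ are
$C^{1+\beta}$. These objects persist, with uniform bounds, under perturbations that are
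small in $C^1$ and bounded in $C^3$.

Hence there are $C^{1+\beta}$ \emph{Fenichel coordinates} $(x,u,s)$ near $\Lambda$,
with $x\in\Lambda$, $u\in E^u_x$, $s\in E^s_x$, in which
\[
W^u_{\rm loc}(x)=\{(x,u,0)\},\qquad W^s_{\rm loc}(x)=\{(x,0,s)\}.
\]
To obtain them, write $\exp_x^{-1}W^u_{\rm loc}(x)$ and $\exp_x^{-1}W^s_{\rm loc}(x)$
as graphs over $E^u_x$ and $E^s_x$, add the two points that lie over $u$ and $s$, and
apply $\exp_x$. We put $\pi(x,u,s)=x$ and $\mathcal N=\{|u|,|s|\le r\}$, where the
small number $r$ is fixed in Section \ref{sec:local}.

As in \cite{GLS}, compactness may be replaced by uniformity. By this we mean that
$\Lambda$ is complete with bounded geometry, that (H1) and (H2) hold uniformly, that
Fenichel coordinates exist with uniform bounds, and that the derivatives of $f^{\pm1}$
are bounded.

Let $\Omega^-:W^u(\Lambda)\to\Lambda$ and $\Omega^+:W^s(\Lambda)\to\Lambda$ be the
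projections along the fibers. A \emph{homoclinic channel} is an $n_c$-dimensional
manifold $\Gamma\subset (W^u(\Lambda)\cap W^s(\Lambda))\setminus\Lambda$ on which
$\Omega^\pm$ are diffeomorphisms onto open sets, and such that
\begin{equation}\label{eq:split}
T_pM=T_pW^u(\Omega^-p)\oplus T_pW^s(\Lambda)=T_pW^s(\Omega^+p)\oplus T_pW^u(\Lambda),
\qquad p\in\Gamma .
\end{equation}
Its \emph{scattering map} is $\sigma=\Omega^+\circ(\Omega^-_{|\Gamma})^{-1}$. If $f$ is
symplectic and $\Lambda$ is a symplectic submanifold, then $g$ and $\sigma$ are
symplectic \cite{DLS}. In this case (H2) holds for the Liouville volume, and $\sigma$
preserves it too.

\begin{defn}
Let $q\ge1$ be an integer and $0<\alpha\le1/2$. The channel $\Gamma$ has \emph{depth}
$q$ and \emph{angle} $\alpha$ over $B\subset\Omega^-(\Gamma)$ if the following holds
for every $p\in\Gamma$ with $\Omega^-p\in B$. Both splittings in \eqref{eq:split} have
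angle at least $\alpha$, and
\[
p^{\out}:=f^{-q}p\in\{s=0,\ |u|\le r/2\},\qquad
p^{\inn}:=f^{q}p\in\{u=0,\ |s|\le r/2\}.
\]
\end{defn}

Such $q$ and $\alpha$ exist over any compact subset of $\Omega^-(\Gamma)$.

\subsection{Recurrence}

We need a version of Kac's lemma \cite{Kac} that allows for escape.

\begin{lem}\label{lem:kac}
Let $A\subset\U\subset\Lambda$ be measurable sets and $m\ge1$. For $x\in A$, let
$\tau(x)$ be the first time $t\ge1$ at which $g^tx$ either lies outside $\U$ or makes
its $m$-th return to $A$. Then $\int_A\tau\,d\vol\le m\vol(\U)$.
\end{lem}

\begin{proof}
Let $m=1$. The sets $g^t(\{x\in A:\tau(x)>t\})$, $t\ge0$, lie in $\U$. They are
disjoint, since $g^tx=g^{t'}x'$ with $t<t'$ gives $g^{t'-t}x'\in A$. Their volumes add
up to $\int_A\tau$. For general $m$, add up the $m$ successive stretches of the orbit,
using that the first return map is injective and preserves volume on its domain.
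\end{proof}

\section{Main results}\label{sec:main}

\subsection{Shadowing of orbits of the scattering map}

We write $B^\rho$ for the open $\rho$-neighborhood of $B$ in $\Lambda$, and $\Jac$ for
the absolute value of the Jacobian with respect to $\vol$. Let
$\Gamma_0,\dots,\Gamma_{n-1}$ be homoclinic channels, not necessarily distinct, with
scattering maps $\sigma_0,\dots,\sigma_{n-1}$.

\begin{defn}
A \emph{tube} of length $n\ge1$ and \emph{margin} $\rho\in(0,1]$ is a sequence of
non-empty open sets $B_0,\dots,B_n\subset\Lambda$ such that, for $i<n$, the map
$\sigma_i$ is defined on $B_i^\rho$ and $\sigma_i(B_i^\rho)\subset B_{i+1}$. Its
\emph{volume} is
\[
a=\vol(B_0)\min_{0\le i\le n}\prod_{j<i}J_j,\qquad
J_j=\inf_{B_j^\rho}\Jac\sigma_j .
\]
In the symplectic case, $a=\vol(B_0)$.
\end{defn}

\begin{thm}[Shadowing with a time estimate]\label{thm:tube}
Assume {\rm(H1)} and {\rm(H2)}. Let $B_0,\dots,B_n$ be a tube of margin $\rho$ and
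volume $a$, and let each $\Gamma_i$ have depth $q$ and angle $\alpha$ over $B_i^\rho$.
Let $\U\subset\Lambda$ be an open set of finite volume $V$ that contains all the sets
$B_i^\rho$. Put
\begin{equation}\label{eq:T}
T=C\,\frac{nV}{a}\,\log\frac{nV}{a\,\alpha\,\rho}.
\end{equation}
Then at least one of the following holds.
\begin{itemize}
\item[I.] Some point of $\bigcup_iB_i^\rho$ leaves $\U$ within $T$ iterates of $g$.
\item[II.] For at least half, in volume, of the points $x\in B_0$, there are a point
$z\in W^u(x)\cap W^s(\Lambda)$ and times $0=t_0<t_1<\dots<t_n\le T$ such that
\begin{equation}\label{eq:visit}
d(f^{t_i}z,B_i)<\rho,\qquad i=0,\dots,n .
\end{equation}
\end{itemize}
The constant $C$ depends only on $q$, on the constants in {\rm(H1)} and {\rm(H2)}, and
on bounds for the geometry of $\Lambda$, the Fenichel coordinates and the derivatives of
$f^{\pm1}$.
\end{thm}

Alternative I is impossible if $g(\U)\subset\U$, and in particular if $\U=\Lambda$ is
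compact. The orbit that we construct in II makes one excursion between $t_i$ and
$t_{i+1}$, along $\Gamma_i$, and otherwise stays in $\mathcal N$. As in \cite{GLS},
closeness to the tube is asserted only at the times $t_i$.

\begin{cor}\label{cor:orbit}
Assume {\rm(H1)} and {\rm(H2)} with $\Lambda$ compact, and let $K$ be a compact subset
of the domain of a scattering map $\sigma$. There is a constant $C$ with the following
property. If $n\ge1$, $0<\delta\le1/2$, and $x_i\in K$, $x_{i+1}=\sigma(x_i)$ for
$0\le i<n$, then some orbit satisfies $d(f^{t_i}z,x_i)<\delta$ at times
\[
0=t_0<\dots<t_n\le C^n\delta^{-n_c}\log(1/\delta).
\]
\end{cor}

\subsection{A quantitative mechanism of diffusion}

Let $f_\eps$ be a family of symplectic maps with symplectic invariant manifolds
$\Lambda_\eps$, satisfying the assumptions of Section \ref{sec:back} uniformly in
$\eps$. Let $k_\eps:\Lambda_0\to\Lambda_\eps$ be uniformly bi-Lipschitz
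parametrizations. Let $U\subset\Lambda_0$ be open. For $\eps>0$, let $\Gamma_\eps$ be a
channel of fixed depth and of angle $\alpha(\eps)$ over $k_\eps(U)$, with scattering
map $\sigma_\eps$.

\begin{thm}\label{thm:path}
Assume that, as $\eps\to0$,
\[
k_\eps^{-1}\circ\sigma_\eps\circ k_\eps=\mathrm{Id}+\mu Y+o(\mu)
\]
locally uniformly on $U$, where $0<\mu=\mu(\eps)\to0$ and $Y$ is a $C^1$ vector field.
Let $\gamma:[0,t_*]\to U$ be an integral curve of $Y$, and let
$\U_\eps\supset k_\eps(U)$ be open subsets of $\Lambda_\eps$ of bounded volume.

There is a constant $C$ such that, for every small $\delta>0$ and all $\eps$ small
enough in terms of $\delta$, at least one of the following holds with
\[
T=\frac{C}{\delta^{n_c}\mu}\log\frac1{\mu\alpha}.
\]
\begin{itemize}
\item[I.] An inner orbit that starts in $k_\eps(U)$ leaves $\U_\eps$ within $T$
iterates.
\item[II.] There are a point $z$ and times $0=t_0<\dots<t_n\le T$, where
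$n=\lfloor t_*/\mu\rfloor$, such that
$d\big(f_\eps^{t_i}z,k_\eps(\gamma(i\mu))\big)<\delta$ for all $i$.
\end{itemize}
\end{thm}

The inner maps need not be close to integrable ones. If $\alpha$ is bounded below by a
power of $\mu$, the time is $O(\mu^{-1}|\log\mu|)$ for each fixed $\delta$.

\subsection{Optimality}

The following lower bounds apply to all orbits in the phase space, whether or not they
stay near the channel.

\begin{thm}\label{thm:sharp}
There are smooth maps satisfying {\rm(H1)} and {\rm(H2)}, with globally defined
scattering maps, that have the following properties.
\begin{itemize}
\item[(a)] For each large $n$ and each $c\in[1/n,1/100]$ there is a symplectic example
with a tube of length $n$, margin $c/n$ and volume $a\asymp c$, inside an invariant set
$\U$ of volume $2$, such that \eqref{eq:visit} with $0=t_0<\dots<t_n$ forces
\[
t_n\ge C^{-1}a^{-1}n\log n .
\]
All constants, including the depth and the angle, are independent of $n$ and $c$. Thus
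\eqref{eq:T} is attained up to a constant factor.
\item[(b)] There is an example with $\Lambda$ compact and a scattering orbit
$(x_i)_{i\ge0}$ of period two, such that $d(f^{t_i}z,x_i)<1/100$ at times
$0=t_0<\dots<t_n$ forces $t_n\ge C^{-1}e^{n/3}$.
\item[(c)] There is a symplectic example in which almost every point of $\Lambda$ is
recurrent, with a scattering orbit $(x_i)_{i\ge0}$ of period two, such that no orbit
satisfies $d(f^{t_i}z,x_i)<1/100$ along an infinite sequence $0=t_0<t_1<\cdots$.
\end{itemize}
\end{thm}

\section{Diffusion time in a priori unstable Hamiltonian systems}\label{sec:ham}

Let $\Lambda_0$ be a closed symplectic manifold of dimension $2d$. Consider
\begin{equation}\label{eq:H}
H_\eps=h_0(x)+\sum_{j=1}^lP_j+\eps H_1(w,x,t;\eps),\qquad
P_j=\pm\big(\tfrac12p_j^2+V_j(q_j)\big),
\end{equation}
where $x\in\Lambda_0$, $w=(p,q)\in\R^l\times\T^l$ and $t\in\T=\R/\mathbb Z$. We assume
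the following.

\smallskip
\noindent(B1) \emph{The functions $h_0$, $V_j$ and $H_1$ are uniformly $C^4$.}

\noindent(B2) \emph{Each $V_j$ has a non-degenerate maximum $V_j(0)=0$, and $P_j$ has
an orbit $w^0_j(t)$ homoclinic to the origin.}

\noindent(B3) \emph{The flow $\varphi^t$ of $h_0$ satisfies
$\|D\varphi^t\|\le Ce^{\nu|t|}$, where $0<2\nu<\min_j|V_j''(0)|^{1/2}$.}
\smallskip

Any $h_0$ satisfies (B3) if the penduli are sufficiently hyperbolic. For $\tau\in\R^l$
write $w^0(\tau+t)=(w_j^0(\tau_j+t))_j$. The Melnikov potential, taken with the sign
opposite to that of \cite{GLS}, is
\[
\mathcal L(\tau,x)=\int_{-\infty}^\infty
\big[H_1(w^0(\tau+t),\varphi^tx,t;0)-H_1(0,\varphi^tx,t;0)\big]\,dt .
\]
The second variational equation gives $\|D^2\varphi^t\|\le Ce^{2\nu|t|}$, so
$\mathcal L$ is $C^2$ by (B3).

\smallskip
\noindent(B4) \emph{On an open set $U\subset\Lambda_0$ there is a $C^1$ family
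$\tau^*(x)$ of non-degenerate critical points of $\mathcal L(\cdot,x)$.}
\smallskip

Put $S(x)=\mathcal L(\tau^*(x),x)$. Since $dS=\partial_x\mathcal L(\tau^*(x),x)$, the
Hamiltonian vector field $X_S$ is $C^1$.

\begin{thm}\label{thm:ham}
Assume {\rm(B1)--(B4)}, and let $\gamma:[0,t_*]\to U$ be an integral curve of $X_S$.
There is a constant $C$ with the following property. For every small $\delta>0$ and all
$0<\eps<\eps_0(\delta)$, some trajectory of \eqref{eq:H} is $\delta$-close to
$(0,\gamma(i\eps))$ at time $t_i$, for $0\le i\le n=\lfloor t_*/\eps\rfloor$, where
\[
0=t_0<\dots<t_n\le C\,\delta^{-2d}\,\frac{|\log\eps|}{\eps}.
\]
In particular, if $\{h_0,S\}\not\equiv0$ on $U$, then along some trajectory the energy
$h_0$ changes by an amount independent of $\eps$ in time $O(|\log\eps|/\eps)$.
\end{thm}

\begin{proof}
We verify the hypotheses of Theorem \ref{thm:path}, with $\U_\eps=\Lambda_\eps$, for
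the time-one map $f_\eps$. This is the usual Melnikov argument (compare \cite{DLS}). We
include it because $h_0$ is not integrable and because we need the angle. We may shrink
$U$ to a relatively compact neighborhood of $\gamma$.

By (B3), the manifold $\{w=0\}$ satisfies (H1) for $f_0$ in an adapted metric. It
persists as a graph $\Lambda_\eps=k_\eps(\Lambda_0)$ that is $C^1$-close to it, hence
symplectic. Treating $\eps$ as a further central variable, we see that the invariant
manifolds are $C^2$, and their foliations $C^1$, jointly in $\eps$ and the point.

Near a compact part of the unperturbed homoclinic manifold use the coordinates
$(P,\tau,x)$, where $\tau_j$ is the time along the flow of $P_j$. There, pieces of
$W^{u,s}(\Lambda_\eps)$ are graphs $P=\Psi^{u,s}_\eps(\tau,x)$, with $\Psi_0^{u,s}=0$.
These pieces are reached from the local manifolds in a bounded number of iterates. For
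$\eps=0$ their fibers are the sets $\{x=\mathrm{const}\}$.

Let $F_t$ be either $P_j$ or $F\circ\varphi^{-t}$, where $F$ is a smooth function on
$\Lambda_0$. In both cases $F_t$ is conserved by the unperturbed flow. Hence, for
$z\in W^s(x^+)$ and for $z\in W^u(x^-)$ respectively,
\begin{equation}\label{eq:mel}
F_0(x^\pm)-F_0(z)=\eps\int_0^{\pm\infty}
\big[\{F_t,H_1\}(z(t))-\{F_t,H_1\}(x^\pm(t))\big]\,dt .
\end{equation}
Here $\|F_t\|_{C^2}\le Ce^{2\nu|t|}$ on the relevant region, while $d(z(t),x^\pm(t))$
decays at an exponential rate larger than $2\nu$, uniformly in $\eps$. So the boundary
terms at infinity vanish, and as $\eps\to0$ the integrals converge uniformly to their
values at $\eps=0$.

Take $F_t=P_j$. Since $P_j(x^\pm)=O(\eps^2)$, formula \eqref{eq:mel} gives
\begin{equation}\label{eq:splitting}
\eps^{-1}(\Psi^s_\eps-\Psi^u_\eps)\longrightarrow\partial_\tau\mathcal L .
\end{equation}
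The convergence is in $C^1$, because $\Psi^{u,s}$ are jointly $C^2$. By (B4) and the
implicit function theorem, the two graphs meet along a manifold
$\Gamma_\eps=\{\tau=\tau^*_\eps(x)\}$, with $\tau_\eps^*\to\tau^*$ in $C^1$. In the
coordinate $x$, the maps $\Omega^\pm_{|\Gamma_\eps}$ tend to the identity in $C^1$.
After shrinking $U$ they are therefore diffeomorphisms onto their images.

Let $v$ be a unit vector tangent to an unstable fiber at a point of $\Gamma_\eps$. Its
$P$- and $x$-components are $o(1)$, so its $\tau$-component $v_\tau$ is bounded away
from zero. By \eqref{eq:splitting},
\[
d(P-\Psi^s_\eps)(v)=d(\Psi^u_\eps-\Psi^s_\eps)(v)
=-\eps\big(\partial^2_\tau\mathcal L\;v_\tau+o(1)\big).
\]
The same computation applies to stable fibers. Thus $\Gamma_\eps$ is a channel of fixed
depth and of angle $\eps/C$.

Finally, take $F_t=F\circ\varphi^{-t}$ and $z\in\Gamma_\eps$, and subtract the two
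formulas \eqref{eq:mel}. Since $\varphi^t$ is symplectic, we get
$F(x^+)-F(x^-)=\eps\{F,S\}+o(\eps)$. Hence
$k_\eps^{-1}\sigma_\eps k_\eps=\mathrm{Id}+\eps X_S+o(\eps)$, and Theorem
\ref{thm:path} applies with $\mu=\eps$ and $\alpha=\eps/C$.
\end{proof}

The systems of \cite[Section 4]{GLS} have the form \eqref{eq:H} with
$x=(I,\phi)\in\R^d\times\T^d$ and $h_0=h_0(I)$. After a shift of the origin of time,
condition (A3) of that paper provides a point $(\tau_*,I_*,\phi_*)$ at which
\begin{equation}\label{eq:A3}
\partial_\tau\mathcal L=0,\qquad \det\partial^2_\tau\mathcal L\ne0,\qquad
\partial_\phi\mathcal L\ne0 .
\end{equation}

\begin{cor}\label{cor:ham}
Let $h_0=h_0(I)$, and assume {\rm(B1)}, {\rm(B2)} and \eqref{eq:A3}. There are
$\rho,C,\eps_0>0$ such that, for $0<\eps<\eps_0$, some trajectory satisfies
\[
\|I(T)-I(0)\|\ge\rho\qquad\text{at a time}\qquad
0<T\le C\,\frac{|\log\eps|}{\eps}.
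\]
\end{cor}

\begin{proof}
Multiply $h_0$ and $H_1$ by a compactly supported function of $I$ that equals $1$ on
$\{\|I-I_*\|\le1\}$, and regard $I$ as a point of a large torus. Condition (B3) holds
because $D\varphi^t$ grows at most linearly. Condition (B4) holds near $(I_*,\phi_*)$,
and $\partial_\phi S(I_*,\phi_*)\ne0$. So $I$ changes by some amount $2\rho\in(0,1)$
along a short integral curve of $X_S$ that starts at this point.

Apply Theorem \ref{thm:ham} with a fixed $\delta\ll\rho$, and stop the trajectory at
the first time at which $\|I(t)-I(0)\|=\rho$. Until then it stays in
$\{\|I-I_*\|<1\}$, so it is a trajectory of the original system.
\end{proof}

\begin{rem}
The order $|\log\eps|/\eps$ cannot be improved. For $h_0=|I|^2/2$, one standard
pendulum, and analytic perturbations that are trigonometric polynomials in $(\phi,t)$,
a drift of fixed size from bounded initial momenta needs a time of this order
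\cite{BBB}. By Chen and de la Llave \cite{CL}, condition \eqref{eq:A3} holds, for a
suitable origin of time, for an open and dense set of analytic perturbations.
\end{rem}

\section{Proofs of the main results}\label{sec:proofs}

In Sections \ref{sec:local}--\ref{sec:tube}, the letter $C$ denotes constants that
depend only on the data listed in Theorem \ref{thm:tube}.

\subsection{Passages near the invariant manifold}\label{sec:local}

For $y\in\Lambda$, choose coordinates on $\Lambda$ that are centered and isometric at
$y$, and orthonormal frames of $E^u$ and $E^s$ near $y$. This turns $(x,u,s)$ into a
Euclidean \emph{chart at $y$}. These charts have uniform size and uniform $C^{1+\beta}$
bounds, and $|u|$, $|s|$ do not depend on the chart.

We write vectors as $v=(v^c,v^u,v^s)$, and put $v^{cu}=(v^c,v^u)$ and
$v^{cs}=(v^c,v^s)$. The norm is the maximum of the Euclidean norms of the components.
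Let $Q=\{|x|,|u|,|s|\le r\}$.

Fix $\theta<1$ larger than both $(\lambda\eta)^{1/2}$ and $\lambda^{\beta/2}$. Then fix
a small $\kappa>0$, such that in particular
\begin{equation}\label{eq:kappa}
\frac{\eta+2\kappa}{\lambda^{-1}-\kappa}\le\theta,\qquad
\frac{\lambda+\kappa}{\eta^{-1}-2\kappa}\le\theta .
\end{equation}
Let $F=(F^c,F^u,F^s)$ be the expression of $f$ in the charts at $y$ and $y'$, where
$d(gy,y')\le r$. The invariance of the foliations means that
\begin{equation}\label{eq:straight}
F^u(x,0,s)=0,\quad F^s(x,u,0)=0,\quad F^c(x,u,0)=F^c(x,0,s)=F^c(x,0,0).
\end{equation}
We fix $r<1$ so small that, on $Q$, the matrix $DF$ is within $\kappa$ of the
block-diagonal matrix $DF(0)$. Since the inequalities in (H1) are strict and $\kappa$
is small, the bounds
\begin{equation}\label{eq:diag}
\|(\partial_xF^c)^{\pm1}\|\le\eta,\qquad \|(\partial_uF^u)^{-1}\|\le\lambda,\qquad
\|\partial_sF^s\|\le\lambda
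\end{equation}
hold on $Q$, and they also hold for averages of $DF$ over segments in $Q$. By
\eqref{eq:straight} and the H\"older continuity of $DF$, we may also require that
\begin{equation}\label{eq:off}
\begin{split}
\|\partial_xF^u\|+\|\partial_sF^u\|+\|\partial_sF^c\|&\le\kappa(|u|/r)^\beta,\\
\|\partial_xF^s\|+\|\partial_uF^s\|+\|\partial_uF^c\|&\le\kappa(|s|/r)^\beta .
\end{split}
\end{equation}
We require the same for $f^{-1}$, with $u$ and $s$ exchanged.

A \emph{passage} of length $\ell$ is an orbit segment $z_t=f^tz_0$, $0\le t\le\ell$,
contained in $\mathcal N$. A \emph{variation} along it is a sequence $v_t$, written in
the charts at $\pi z_t$, of one of two kinds. Either $v_t=Df^t(z_0)v_0$, or
$v_t=z'_t-z_t$ for a second passage of length $\ell$ with $z_t'\in Q$ for all $t$.

\begin{lem}\label{lem:pass}
{\rm(a)} Along a passage of length $\ell$ we have $|u_t|\le r\lambda^{\ell-t}$,
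$|s_t|\le r\lambda^t$, and
\[
d(\pi z_{t+1},g\pi z_t)\le C\theta^\ell,\qquad
d(\pi z_{\ell-t},g^{-t}\pi z_\ell)\le C\theta^\ell .
\]
{\rm(b)} If $L\ge1$ and $L\theta^\ell\le1$, every variation satisfies, for
$0\le t\le\ell$,
\begin{align}
|v_0^{cs}|\le L|v_0^u|&\ \Longrightarrow\ |v_t^{cs}|\le L\theta^t|v_t^u|,
\label{eq:cone1}\\
|v_0^s|\le L|v_0^{cu}|&\ \Longrightarrow\ |v_t^s|\le L\theta^t|v_t^{cu}|.
\label{eq:cone2}
\end{align}
The reversed statements, obtained by exchanging $u$ with $s$ and counting time
backwards from $\ell$, also hold.
\end{lem}

\begin{proof}
(a) By \eqref{eq:straight}--\eqref{eq:off},
\[
|F^u|\ge|u|/\lambda,\qquad |F^s|\le\lambda|s|,\qquad
|F^c(x,u,s)-F^c(x,0,0)|\le\kappa\min(|u|,|s|).
\]
This gives the bounds on $u_t$ and $s_t$. As $\kappa$ is small, it also bounds both
$d(\pi z_{t+1},g\pi z_t)$ and $d(g^{-1}\pi z_{t+1},\pi z_t)$ by
$r\lambda^{\max(t,\ell-t)}$. Under backward iteration, the error made at time $t$ is
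multiplied by at most $\eta^t$. The last bound follows from
$\sum_t\eta^t\lambda^{\max(t,\ell-t)}\le C(\lambda\eta)^{\ell/2}$.

(b) The vector $v_{t+1}$ is the image of $v_t$ under $DF$, or under an average of $DF$
over a segment. By (a), \eqref{eq:diag} and \eqref{eq:off},
\begin{gather*}
|v^u_{t+1}|\ge\lambda^{-1}|v^u_t|-\kappa\theta^{\ell-t}|v_t^{cs}|,\qquad
|v^s_{t+1}|\le\lambda|v^s_t|+\kappa\theta^t|v_t^{cu}|,\\
|v^c_{t+1}-M_tv^c_t|\le\kappa\theta^t|v^u_t|+\kappa\theta^{\ell-t}|v^s_t|,\qquad
\text{where }\|M_t^{\pm1}\|\le\eta .
\end{gather*}
If $|v_t^{cs}|\le L\theta^t|v_t^u|$, these inequalities give
\[
|v^u_{t+1}|\ge(\lambda^{-1}-\kappa)|v^u_t|,\qquad
|v_{t+1}^{cs}|\le(\eta+2\kappa)L\theta^t|v^u_t| .
\]
If $|v_t^s|\le L\theta^t|v_t^{cu}|$, they give
\[
|v^{cu}_{t+1}|\ge(\eta^{-1}-2\kappa)|v^{cu}_t|,\qquad
|v_{t+1}^s|\le(\lambda+\kappa)L\theta^t|v^{cu}_t| .
\]
Both implications follow by induction from \eqref{eq:kappa}. For the reversed
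statements, argue with $f^{-1}$.
\end{proof}

A number $L\ge1$ will be fixed in Lemma \ref{lem:exc}. An \emph{unstable disk over
$y$} is a $C^1$ graph $u\mapsto(x(u),s(u))$, $|u|\le1/L$, that lies in the cube $Q$ of
the chart at $y$, has slope at most $L$, and satisfies $x(0)=0$. Its \emph{center} is
its point with $u=0$, which lies on $W^s_{\rm loc}(y)$.

\begin{lem}\label{lem:incl}
Let $\Delta$ be an unstable disk over $y$, and let $L\theta^\ell\le1$. The end points
of the passages of length $\ell$ that start in $\Delta$ form a graph over
$\{|u|\le r\}$, in the chart at $g^\ell y$, of $C^1$ norm at most $L\theta^\ell$. Each
of these passages satisfies $d(\pi z_t,g^ty)\le CL\theta^\ell$ for all $t$.
\end{lem}

\begin{proof}
Put $D_0=\Delta\cap\{|u|\le r\lambda^\ell\}$ and
$D_{t+1}=f(D_t)\cap\{|u|\le r\lambda^{\ell-t-1}\}$. We claim that, in the chart at
$g^ty$, the set $D_t$ is a graph over $\{|u|\le r\lambda^{\ell-t}\}$, with $x(0)=0$,
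$|s|\le r\lambda^t$, and slope at most $L\theta^t$. Such a graph satisfies
$|x|\le rL\theta^\ell$, so it lies in $Q$.

Assume the claim for $t$. The map $u\mapsto F^u(x(u),u,s(u))$ has derivative within
$2\kappa$ of $\partial_uF^u(0)$, so it is a diffeomorphism onto its image. It fixes $0$
and multiplies norms by at least $1/\lambda$, so its image contains the ball of radius
$r\lambda^{\ell-t-1}$. Hence $D_{t+1}$ is a graph over that ball. It satisfies $x(0)=0$
by \eqref{eq:straight}, and the induction step for \eqref{eq:cone1} bounds its slope.
This proves the claim.

Every point of $D_\ell$ is thus the end of a passage from $\Delta$. Conversely, by Lemma
\ref{lem:pass}(a), every such passage has $z_t\in D_t$ for all $t$.
\end{proof}

\subsection{Excursions along a channel}

Put $\Phi=f^{2q}$, so that $\Phi(p^{\out})=p^{\inn}$.

\begin{lem}\label{lem:exc}
There are constants $C_1,C_2$ such that the following holds with
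$r_1=\alpha^{1/\beta}/C_1$ and $L=C_2/(\alpha r_1)$. Let $p\in\Gamma_i$ with
$\Omega^-p\in B_i^\rho$. Use any charts centered within $r_1$ of $\pi p^{\out}$ and
$\pi p^{\inn}$.
\begin{itemize}
\item[(a)] Let $v$ be a tangent vector at a point of the $r_1$-ball about $p^{\out}$,
or the difference of two points of this ball. Let $\hat v$ be the corresponding vector
after applying $\Phi$. If $|v^{cs}|\le|v^u|/L$, then $|\hat v^{cs}|\le L|\hat v^u|$.
The reversed statement holds for $\Phi^{-1}$ about $p^{\inn}$.
\item[(b)] Let $D$ be a graph over $\{|u|\le r\}$ in the chart at $\pi p^{\out}$, of
$C^1$ norm $e\le1/L$. Let $D'$ be its part within $r_1$ of $p^{\out}$. Then
$\Phi(D')\cap\{|u|\le1/L\}$ is an unstable disk, and
\begin{equation}\label{eq:near}
|z-p^{\out}|\le C\alpha^{-1}\big(e+|u(\Phi z)|\big),\qquad z\in D'.
\end{equation}
\item[(c)] The inverses of the derivatives of $\Omega^\pm_{|\Gamma_i}$ at $p$, and the
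maps $D\sigma_i(\Omega^-p)^{\pm1}$, have norm at most $C/\alpha$. If
$\Omega^-p\in B_i^{\rho/2}$, $p'\in\Gamma_i$ and
$d(\Omega^+p,\Omega^+p')\le\alpha\rho/C$, then
$d(p,p')\le C\alpha^{-1}d(\Omega^+p,\Omega^+p')$.
\end{itemize}
\end{lem}

\begin{proof}
The maps $\Phi^{\pm1}$ are uniformly $C^{1+\beta}$ in these charts. The $u$-direction
at $p^{\out}$ is tangent to the unstable fiber, and $\{u=0\}$ is
$W^s_{\rm loc}(\Lambda)$. So the angle condition says that the matrix
$A=\partial_u\Phi^u(p^{\out})$ satisfies $|A\xi|\ge c\alpha|\xi|$ for all $\xi$, with a
constant $c>0$. For $C_1$ large, $D\Phi$ differs from $D\Phi(p^{\out})$ by at most
$c\alpha/4$ on the $r_1$-ball.

(a) For $C_2$ large we have $|\hat v^u|\ge c\alpha|v^u|/2$, while
$|\hat v|\le C|v^u|$. The reversed statement uses the second splitting in
\eqref{eq:split}.

(b) Write $p^{\out}=(0,u_*,0)$. For $|u-u_*|\le r_1$, let $\psi(u)$ be the value of
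$\Phi^u$ at the point of $D$ over $u$. Then $\|D\psi-A\|\le c\alpha/2$ and
$|\psi(u_*)|\le Ce$. Hence $\psi$ is a diffeomorphism onto its image, with inverse of
Lipschitz constant at most $2/(c\alpha)$. This gives \eqref{eq:near}. The image of
$\psi$ contains the ball about $0$ of radius $c\alpha r_1/2-Ce>1/L$.

In particular, $\Phi(D')$ meets $\{u=0\}$ at exactly one point. For $C_2$ large, the
base point $y$ of this point is within $r_1$ of $\pi p^{\inn}$. Repeat the argument
with the chart at $y$ as the target chart. The set $\Phi(D')\cap\{|u|\le1/L\}$ is then
a graph with $x(0)=0$, of slope at most $L$ by (a). It lies within $Cr_1$ of
$p^{\inn}$, hence in $Q$.

(c) A vector tangent to $f^{-q}\Gamma_i$ at $p^{\out}$ satisfies $v^s=0$ and
$Av^u+\partial_x\Phi^uv^c=0$. Hence $|v|\le C\alpha^{-1}|v^c|$. The same bound holds on
$f^q\Gamma_i$, and the first assertion follows. Consequently, a path from $\Omega^+p$
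of length at most $\alpha\rho/C$ lifts through $\sigma_i$ to a path inside the ball of
radius $\rho/4$ about $\Omega^-p$. Lift it to $\Gamma_i$ and use the injectivity of
$\Omega^+_{|\Gamma_i}$ to obtain the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tube}}\label{sec:tube}

Put
\[
R=\frac{nV}{a\alpha\rho}\ge2,\qquad N=\lceil C_3\log R\rceil\ge2q .
\]
The numbers $L$, $1/r_1$, $1/\alpha$, $1/\rho$, $n$ and $V/a$ are all at most $R^C$.
Call a quantity \emph{negligible} if it is at most $R^C\theta^{\beta N/2}$, with $C$
independent of $C_3$ and of the indices $i,j$ below. Only finitely many such bounds
occur in the proof. We choose $C_3$ last, so large that each of them is smaller than
any fixed power of $1/R$ that the argument requires.

\subsubsection{Return times}

For $0\le i\le n$, $\rho_i\in[\rho/4,\rho/2]$ and $k\ge2N$, put
\[
A_i=\{x:d(x,B_i)<\rho_i\},\qquad
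Z_{i,k}=\{x:|d(x,B_i)-\rho_i|\le\rho\,\theta^{k/2}\}\subset\U .
\]
By Fubini's theorem, the average of $\vol(Z_{i,k})$ over $\rho_i$ is at most
$8V\theta^{k/2}$. We can therefore fix $\rho_i$ so that
\begin{equation}\label{eq:layers}
\sum_{k\ge2N}(k+1)\vol(Z_{i,k})\le CVN\theta^N .
\end{equation}
Let $\tau_i$ be the time defined in Lemma \ref{lem:kac} for $A=A_i$ and $m=2N$. Then
\begin{equation}\label{eq:mean}
\int_{A_i}\tau_i\,d\vol\le2NV .
\end{equation}
Let $x\in A_i$ with $k=\tau_i(x)<\infty$. Call $x$ \emph{escaping} if $g^kx\notin\U$.
Call it \emph{regular} if it is not escaping and $g^tx\notin Z_{i,k}$ for
$0\le t\le k$. Call all other points of $A_i$ \emph{bad}. Note that the layer which a
regular point must avoid depends on its own return time.

By \eqref{eq:layers} and (H2), the bad points have volume at most $CVN\theta^N$. The
regular points form an open set, on which $\tau_i$ is locally constant.

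\subsubsection{Inductive construction of orbits}

For $0\le i\le n$ we define a set $E_i\subset B_0$, a map $G_i:E_i\to A_i$, and for
each $x\in E_i$ an unstable disk $\Delta_i(x)$ over $g^qG_i(x)$. Let $E_0=B_0$ and
$G_0=\mathrm{Id}$, and let $\Delta_0(x)$ be the part $\{|u|\le1/L\}$ of
$W^u_{\rm loc}(g^qx)$.

For $i<n$, let $E_{i+1}$ be the set of $x\in E_i$ for which $G_i(x)$ is regular. For
such $x$ put
\[
k_i=\tau_i(G_ix),\qquad \ell_i=k_i-2q\ge N,\qquad y_i=g^{k_i}G_ix\in A_i,
\]
and let $p_i\in\Gamma_i$ be the point with $\Omega^-p_i=y_i$. Apply Lemma
\ref{lem:incl} to $\Delta_i(x)$ with length $\ell_i$. It gives a graph of $C^1$ norm at
most $L\theta^{\ell_i}$ in the chart at $g^{-q}y_i=\pi p_i^{\out}$. Lemma
\ref{lem:exc}(b) turns this graph into an unstable disk. We call this disk
$\Delta_{i+1}(x)$, and we define $G_{i+1}(x)$ by requiring that it lie over
$g^qG_{i+1}(x)$. By \eqref{eq:near}, the point $G_{i+1}(x)$ is at negligible distance
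from $\sigma_i(y_i)\in B_{i+1}$. So it belongs to $A_{i+1}$.

For $x\in E_i$, the orbit of the center of $\Delta_i(x)$ will be called the
\emph{$i$-th orbit of $x$}. For each $j<i$ it makes a passage of length $\ell_j$ from a
point $z_j^{\inn}\in\Delta_j(x)$ to a point $z_j^{\out}$, and
$z_{j+1}^{\inn}=\Phi(z_j^{\out})$. Its ends satisfy
\[
z_0^{\inn}\in W^u_{\rm loc}(g^qx),\qquad z_i^{\inn}\in W^s_{\rm loc}(g^qG_ix).
\]
By Lemma \ref{lem:incl},
\begin{equation}\label{eq:follow}
d\big(\pi f^tz_j^{\inn},\,g^{t+q}G_jx\big)\le CL\theta^{\ell_j},\qquad
0\le t\le\ell_j .
\end{equation}
Since $|u(z_{j+1}^{\inn})|\le\lambda^N$, estimate \eqref{eq:near} shows that
\begin{equation}\label{eq:ends}
d(z_j^{\out},p_j^{\out})\ \text{ and }\ d(z_{j+1}^{\inn},p_j^{\inn})
\ \text{ are negligible.}
\end{equation}

We check by induction that $E_i$ is open and that the $i$-th orbit, hence $G_i$,
depends on $x$ in a $C^1$ way. Assume this for smaller indices. Then $E_i$ is open,
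and for $j<i$ the number $k_j$ is locally constant and $p_j$ is continuous. By Lemmas
\ref{lem:incl} and \ref{lem:exc}(b), the $i$-th orbit is the only orbit that starts in
$\Delta_0(x)$, alternates passages of lengths $\ell_j$ with the map $\Phi$, ends these
passages within $r_1$ of the points $p_j^{\out}$, and finishes on $\{u=0\}$. The disk
$\Delta_i(x)$ is transverse to $\{u=0\}$. So the implicit function theorem gives a
$C^1$ family of orbits that start in $\Delta_0(x')$ and finish on $\{u=0\}$, for $x'$
near $x$. The other conditions hold strictly at $x$, by \eqref{eq:ends}, and so they
persist. This family therefore consists of the $i$-th orbits.

\subsubsection{The Jacobian of $G_i$}

We claim that
\begin{equation}\label{eq:jac}
\Jac G_i\ge\frac12\prod_{j<i}J_j\qquad\text{on }E_i .
\end{equation}
Differentiating the $i$-th orbit with respect to $x$ gives an $n_c$-dimensional space
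of $Df$-invariant vector fields $v$ along it. They satisfy $v^s=0$ at $z_0^{\inn}$ and
$v^u=0$ at $z_i^{\inn}$. The derivative of $g^qG_ig^{-q}$ sends the initial value of
$v^c$ to its final value. We estimate its Jacobian piece by piece.

\emph{Cones.} We have $|v^s|\le L|v^{cu}|$ at every $z_j^{\inn}$. Indeed, if this holds
for $j$, then $|v^s|\le L\theta^N|v^{cu}|$ at $z_j^{\out}$, by \eqref{eq:cone2}. If it
failed for $j+1$, the reversed Lemma \ref{lem:exc}(a) would give
$|v^{cu}|\le L|v^s|$ at $z_j^{\out}$. As $L^2\theta^N<1$, this would force $v=0$, a
contradiction. Arguing backwards from $z_i^{\inn}$ in the same way, we get
$|v^u|\le L|v^{cs}|$ at every $z_j^{\out}$.

By \eqref{eq:cone2} and its reverse, at time $t$ of a passage of length $\ell$ we
therefore have
\[
|v^s|\le L\theta^t|v^{cu}|,\qquad |v^u|\le L\theta^{\ell-t}|v^{cs}| .
\]
If $|v^u|>L|v^c|$, these bounds give $|v^u|\le L^2\theta^\ell|v^u|$, which is
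impossible. The same applies to $v^s$. Hence
\begin{equation}\label{eq:center}
|v|\le L|v^c|,\qquad |v^s|\le L^2\theta^t|v^c|,\qquad
|v^u|\le L^2\theta^{\ell-t}|v^c| .
\end{equation}
In particular, $v^c$ determines $v$ along each passage.

\emph{Passages.} By \eqref{eq:off} and \eqref{eq:center}, the terms $\partial_uF^cv^u$
and $\partial_sF^cv^s$ have norm at most $L^2\theta^\ell|v^c|$. By
\eqref{eq:straight}, the matrix $\partial_xF^c(0,u,s)$ differs from $\partial_xF^c(0)$
by at most $C\min(|u|,|s|)^\beta\le C\theta^\ell$. So the linear map
$v^c_t\mapsto v^c_{t+1}$ is within $CL^2\theta^\ell$ of $Dg(\pi z_t)$. By (H2) and
Lemma \ref{lem:pass}(a), its Jacobian is $1+O(L^2\theta^\ell)$. Since
$\ell\theta^\ell\le C\theta^{N/2}$ for $\ell\ge N$, the product over the whole passage
differs negligibly from $1$.

\emph{Excursions.} Let $v$ be the vector at $z_j^{\out}$, and let $\bar v$ be the
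vector tangent to $f^{-q}\Gamma_j$ at $p_j^{\out}$ with $\bar v^c=v^c$. Both $\bar v^s$
and the $u$-component of $D\Phi(p_j^{\out})\bar v$ vanish. By \eqref{eq:center},
\eqref{eq:ends} and the H\"older continuity of $D\Phi$, the three vectors
\[
v^s,\qquad \big(D\Phi(z_j^{\out})v\big)^u,\qquad
\big(D\Phi(z_j^{\out})-D\Phi(p_j^{\out})\big)v
\]
are negligible relative to $|v^c|$. Let $A$ be the matrix from the proof of Lemma
\ref{lem:exc}. It follows that $A(v^u-\bar v^u)$, and hence $v-\bar v$, is negligible
relative to $|v^c|$.

Thus the map that the excursion induces on $v^c$ differs negligibly from the derivative
of $g^q\sigma_jg^q$ at $g^{-q}y_j$. This derivative has Jacobian at least $J_j$, and
its inverse has norm at most $C/\alpha$. So the excursion contributes at least $J_j$,
up to a factor negligibly different from $1$.

In total there are at most $2n$ factors that differ negligibly from $1$. This proves
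\eqref{eq:jac}.

\subsubsection{The injectivity of $G_i$}

Suppose that $G_i(x)=G_i(x')$. We compare the $i$-th orbits of $x$ and $x'$, and mark
the objects belonging to $x'$ with a prime. We prove the following statement by
descending induction on $j$.

\smallskip
\noindent$(*)_j$ \emph{In the chart at $\pi z_j^{\inn}$, the point ${z'_j}^{\inn}$ lies
in $Q$, and $v={z'_j}^{\inn}-z_j^{\inn}$ satisfies $|v^{cu}|\le L\theta^N|v^s|$.}
\smallskip

For $j=i$ the two points lie on the same local stable fiber, so $v^{cu}=0$. Now assume
$(*)_{j+1}$.

\emph{The excursions are close.} By $(*)_{j+1}$ and \eqref{eq:ends}, the distance from
$\Omega^+p_j$ to $\Omega^+p_j'$ is negligible. By Lemma \ref{lem:exc}(c), so is the
distance from $p_j$ to $p_j'$. Thus $z_{j+1}^{\inn}$ and ${z'}_{j+1}^{\inn}$ both lie
in the $r_1$-ball about $p_j^{\inn}$. The reversed Lemma \ref{lem:exc}(a) then shows
that $v={z_j'}^{\out}-z_j^{\out}$ satisfies
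\begin{equation}\label{eq:out}
|v^{cu}|\le L|v^s|\le2L\lambda^\ell,\qquad\text{where }\ell=\min(\ell_j,\ell_j').
\end{equation}

\emph{The waiting times are equal.} By \eqref{eq:out} and Lemma \ref{lem:pass}(a), for
$0\le t\le\ell$,
\begin{equation}\label{eq:close}
d\big(\pi f^{-t}z_j^{\out},\,\pi f^{-t}{z'_j}^{\out}\big)
\le C\theta^\ell+CL\eta^t\lambda^\ell\le CL\theta^\ell .
\end{equation}
Put $k=\ell+2q=\min(k_j,k_j')$. Combining \eqref{eq:close} with \eqref{eq:follow}, and
adding $q$ iterates at each end, we get
\[
d(g^{-t}y_j,g^{-t}y'_j)\le CL\theta^k\le\rho\,\theta^{k/2},\qquad 0\le t\le k .
\]
Say $k=k_j$; the other case is symmetric. Since $G_jx$ is regular, the points
$g^{-t}y_j$, $0\le t\le k$, avoid $Z_{j,k}$. For these $t$ it follows that
$g^{-t}y_j\in A_j$ if and only if $g^{-t}y_j'\in A_j$. Now $k_j$ and $k_j'$ are the
times of the $2N$-th backward returns of $y_j$ and $y_j'$ to $A_j$. Hence $k_j'=k_j$.

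The two passages therefore have the same length, and by \eqref{eq:close} their
difference is a variation. The reverse of \eqref{eq:cone1}, applied to \eqref{eq:out},
gives $(*)_j$.

For $j=0$ both points have $s=0$, so $(*)_0$ gives $z_0^{\inn}={z_0'}^{\inn}$. Hence
$x=x'$.

\subsubsection{The total time}

By injectivity and \eqref{eq:jac}, every measurable function $\psi\ge0$ on $A_i$
satisfies
\begin{equation}\label{eq:push}
\frac1{\vol(B_0)}\int_{E_i}\psi\circ G_i\,d\vol\le\frac2a\int_{A_i}\psi\,d\vol .
\end{equation}
First let $\psi$ be the indicator of the bad points. The proportion of $x\in B_0$ for
which some $G_i(x)$ is bad is then at most $CnVN\theta^N/a$. This is negligible, so it
is at most $1/4$.

Next let $\psi=\tau_i$. By \eqref{eq:mean} and \eqref{eq:push}, the function
\[
\Theta(x)=\sum_{i\,:\,x\in E_i}\tau_i(G_ix)
\]
has mean at most $4(n+1)NV/a$ over $B_0$. Hence $\Theta\le16(n+1)NV/a\le T$ outside a
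proportion $1/4$ of $B_0$.

So at least half of the points $x\in B_0$ have $\Theta(x)\le T$ and no bad $G_i(x)$. If
$G_i(x)$ is escaping for one such $x$ and some $i$, then alternative I holds. Otherwise
each such $x$ belongs to $E_n$, and $G_n(x)$ is regular.

In that case take the $n$-th orbit of $x$, and put $z=f^{-q}z_0^{\inn}\in W^u(x)$. This
point is at negligible distance from $x$. For $1\le i\le n$, let $m_i$ be the time of
the $N$-th return of $G_ix$ to $A_i$, and put
\[
t_i=k_0+\dots+k_{i-1}+m_i .
\]
We have $N\le m_i\le\tau_i(G_ix)-N$. The point $f^{t_i}z$ is therefore at negligible
distance from $g^{m_i}G_ix\in A_i$. For $i<n$ this follows from \eqref{eq:follow} and
Lemma \ref{lem:pass}(a), and for $i=n$ from the contraction of the stable fiber. This
gives \eqref{eq:visit}. Finally, $t_n\le\Theta(x)\le T$. \qed

\subsection{Proof of Corollary \ref{cor:orbit}}

Choose $\delta_0$ so that the closure of $K^{\delta_0}$ lies in the domain of $\sigma$.
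Over this set the channel has some depth and some angle, $\|D\sigma\|\le b$ for some
$b\ge1$, and $\Jac\sigma$ is bounded away from zero. It suffices to treat
$\delta\le\delta_0$.

Let $B_i$ be the ball about $x_i$ of radius $\delta_i=\frac12\delta(2b)^{i-n}$. These
balls form a tube of margin $\rho=\frac12\delta(2b)^{-n}$ and volume
$a\ge C^{-n}\delta^{n_c}$. Apply Theorem \ref{thm:tube} with $\U=\Lambda$, and note
that $\delta_i+\rho\le\delta$. \qed

\subsection{Proof of Theorem \ref{thm:path}}

Write $\tilde\sigma=k_\eps^{-1}\sigma_\eps k_\eps$ and $\gamma_i=\gamma(i\mu)$. Near
$\gamma$, the map $\tilde\sigma$ differs by $o(\mu)$ from the time-$\mu$ map of $Y$. By
Gronwall's lemma there are $K\ge1$ and $e=e(\eps)\to0$ such that
\[
d(\tilde\sigma x,\gamma_{i+1})\le(1+K\mu)\,d(x,\gamma_i)+\mu e
\]
for all $x$ within a fixed distance of $\gamma_i$. Put
$\delta_i=c\delta(1+4K\mu)^i$, where $c>0$ is a small constant. Then
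$\delta_i\le c\delta\exp(4Kt_*)$ for $i\le n$.

Take $\eps$ so small that $e\le c\delta$, $\mu\le\delta$ and $K\mu\le1$. Then
$\tilde\sigma$ maps the ball of radius $(1+\mu)\delta_i$ about $\gamma_i$ into the ball
of radius $\delta_{i+1}$ about $\gamma_{i+1}$. So the images under $k_\eps$ of the
balls of radii $\delta_i$ form a tube of margin $\rho=\mu\delta/C$. Its volume is
$a\ge\delta^{n_c}/C$, because $\sigma_\eps$ is symplectic.

For this tube, the time \eqref{eq:T} is at most
$C\delta^{-n_c}\mu^{-1}\log(1/\mu\alpha)$. If $c$ is small, \eqref{eq:visit} implies
$d(f_\eps^{t_i}z,k_\eps\gamma_i)<\delta$. The result follows from Theorem
\ref{thm:tube}. \qed

\appendix
\section{Three examples}\label{app}

We prove Theorem \ref{thm:sharp}. In each example $M=\Lambda\times\T^2$, with the flat
metric. Let $h$ be a power of the automorphism
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\T^2$, high enough for
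(H1) to hold. Let $w=(u,s)$ be linear coordinates near the fixed point $O$ that
diagonalize $h$. Fix a point $w_*$ homoclinic to $O$. Let $\chi:\T^2\to[0,1]$ be a
smooth function equal to $1$ near $w_*$, whose support contains no other point of the
closure of the orbit of $w_*$.

We take $f=(g\times h)\circ\Psi$, where $\Psi$ is the time-one map of a vector field.
In each example this field vanishes on the local invariant manifolds of
$\Lambda\times\{O\}$, and on their continuations near $\Lambda\times\{h^jw_*\}$ for
$j\ne0$. Near $\Lambda\times\{w_*\}$ it is a vector field $Y$ on $\Lambda$, independent
of $w$. It follows that $(x,u,s)$ are Fenichel coordinates, and that
$\Lambda\times\{w_*\}$ is a channel whose scattering map is the time-one map of $Y$.

Fix a smooth function $b$ on $\T$ with $b(\psi)=\psi$ for $|\psi|\le1/4$.

\subsection{Proof of Theorem \ref{thm:sharp}(a)}

We combine a slow rotation with a symplectic version of the drift $(us)^2$ from
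D.~Turaev's example in \cite[Appendix D]{GLS}.

Let $\Lambda=(\T^2\times\R)\times\T^3$, with conjugate coordinates
$(\phi_1,\phi_2,\phi_3)$ and $(\psi_1,\psi_2,\psi_3)$. Let $g$ add a constant $\omega$,
chosen below, to $\phi_1$. Let $\chi_0\ge0$ be the product of $(us)^2$ and a cutoff
function that equals $1$ on a small square $Q_0$ about $O$. We take its support so
small that it is disjoint from that of $\chi$ and meets the orbit of $w_*$ only on the
axes. Let $\Psi$ be generated by the Hamiltonian
\[
\tfrac12b(\psi_2)\chi(w)+b(\psi_3)\chi_0(w).
\]
Its flow preserves $\chi$ and $\chi_0$. So $f$ preserves the $\psi_j$, and where all
$|\psi_j|<1/4$ it acts on $\phi$ by
\[
\phi\mapsto\phi+\big(\omega,\tfrac12\chi(w),\chi_0(w)\big).
\]
In that region the scattering map adds $1/2$ to $\phi_2$. All bounds are uniform in
$\omega$.

Put $\rho=c/n$ and
\[
B_i=\big\{|\phi_1|<c+i\rho,\quad
|\phi_2-\tfrac i2|,\,|\phi_3|,\,|\psi_1|,\,|\psi_2|,\,|\psi_3|<\tfrac1{20}+i\rho\big\}.
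\]
This is a tube of margin $\rho$ and volume $a\asymp c$, inside the invariant set
$\U=\{|\phi_3|<1\}$.

Suppose that an orbit satisfies \eqref{eq:visit}, and put $K_i=t_{i+1}-t_{i-1}$ for
$0<i<n$. The coordinate $\phi_2$ changes between consecutive times $t_i$, so the orbit
meets the support of $\chi$ in between. Hence $w(t_i)$ lies in $Q_0$ and leaves $Q_0$
within $K_i$ iterates, in both directions of time. Inside $Q_0$, a forward iterate
decreases $|s|$ and multiplies $|u|$ by a bounded factor, and a backward iterate does
the opposite. Therefore $\chi_0(w(t_i))\ge e^{-CK_i}$, with $C$ independent of
$\omega$.

The coordinate $\phi_3$ is non-decreasing and gains less than $1$ in total. So
$\sum_ie^{-CK_i}\le1$. With $c_0=1/(2C)$, all but at most $\sqrt n$ of the indices
satisfy $K_i\ge c_0\log n$.

Now choose $\omega=6c/(c_0\log n)$. For these indices $K_i\omega\ge6c$. On the other
hand, $|\phi_1|<3c$ at the times $t_i$, so $K_i\omega$ is at distance less than $6c$
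from an integer. Hence $K_i\omega\ge1/2$, and
\[
2t_n\ge\sum_iK_i\ge\frac{n-1-\sqrt n}{2\omega}\ge\frac{n\log n}{Cc}.
\]
Since $c\ge1/n$, the time \eqref{eq:T} is of the same order. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(b)}

Let $m:\T\to[0,1/10]$ be a smooth function, equal to $1/10$ on $[-1/4,1/4]$ and to $0$
on $[2/5,3/5]$. Let $H$ be a smooth function on $\T^2$ such that
\[
H(I,\phi)=I\,m(\phi)+I^3\qquad\text{for }|I|\le1/10 .
\]
In this strip $|H|\ge|I|^3$, and the flow of $H$ has $\dot\phi=m(\phi)+3I^2\ge0$.

Let $\Lambda=\T^2\times\T$, with coordinates $(I,\phi,\vartheta)$. Let $g$ be the
time-one map of $H$, acting trivially on $\vartheta$. Let $\zeta(I,\phi)\ge0$ be a bump
function with small support, equal to $1$ near the origin. Let $\Psi$ be the time-one
map of $\chi(w)Y$, where
\[
Y=\zeta\Big(\frac{H}{\partial_IH}\,\partial_I+\frac12\,\partial_\vartheta\Big).
\]
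Then $x_i=(0,0,i/2)$ is an orbit of the scattering map. Along every orbit of $f$, the
lift of $\vartheta$ to $\R$ is non-decreasing, and $He^{-2\vartheta}$ is constant.

Suppose that an orbit is $1/100$-close to $x_i$ at time $t_i$ for $0\le i\le n$, with
$n$ large. Between consecutive times $t_i$ the lift of $\vartheta$ gains at least
$1/4$. Hence $|H|\le Ce^{-n/2}$ up to time $t_1$. During this time the orbit, and the
flow lines that join its successive points, stay in the strip and satisfy
$|I|\le Ce^{-n/6}$.

The lift of $\phi$ is non-decreasing, is not changed by $\Psi$, and gains at least
$1/10$ in the first iterate. To come back near $0$ modulo $1$, it must cross
$[2/5,3/5]$. There its speed is $3I^2\le Ce^{-n/3}$. So $t_1\ge C^{-1}e^{n/3}$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(c)}

Let $\Lambda=\T^2\times(\T\times\R)\times\T^2$, with coordinates $(I,\phi)$,
$(\phi_2,\phi_3)$ and $(\psi_2,\psi_3)$. Let $g$ be the time-one map of the function
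$H$ of the previous example. It acts only on the first factor, so almost every point is
recurrent. Let $\Psi$ be generated by the Hamiltonian
\[
\chi(w)\big(\tfrac12b(\psi_2)+b(\psi_3)H^2\big).
\]
Then $f$ preserves $H$, $\psi_2$ and $\psi_3$. Where $|\psi_2|,|\psi_3|<1/4$, it adds
$\chi(w)/2$ to $\phi_2$ and $\chi(w)H^2$ to $\phi_3$. Let $x_i$ be the point with
$\phi_2=i/2$ and all other coordinates zero. These points form an orbit of the
scattering map.

Suppose that an orbit shadows it within $1/100$ for all $i\ge0$. Then the sum of
$\chi(w)$ along the orbit diverges, while $\phi_3$ stays bounded. This forces $H=0$.
The coordinates $(I,\phi)$ then move under $g$ alone, along the circle $I=0$. After one
iterate $\phi>1/20$, and $\phi$ never passes $2/5$. So the orbit never comes
$1/100$-close to $x_1$, a contradiction. \qed

\end{document}
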